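# Simplices in fractal sets: a short proof of the Greenleaf–Iosevich–Liu–Palsson theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greenleaf, Iosevich, Liu and Palsson gave dimensional thresholds above which a set in $\mathbb R^d$ determines a positive measure of congruence or similarity classes of $k$-simplices. We derive all their thresholds from one application of the Cauchy–Schwarz inequality to the Fourier transform of a randomly rotated random simplex. The paper is self-contained apart from Frostman's lemma and basic Fourier analysis. In particular, we prove the circular-average estimate needed for the planar exponent $8/5$.

## 1. Introduction

Let $2\le k\le d$ and $N=\binom{k+1}{2}$. The congruence classes of $k$-simplices in a compact set $E\subset\mathbb R^d$ form the set

$$T_k(E)=\big\{(|x_i-x_j|)_{0\le i<j\le k}:\ x_0,\dots,x_k\in E\text{ affinely independent}\big\}\subset\mathbb R^N .$$

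The similarity classes form the set $S_k(E)=\Pi(T_k(E))\subset\mathbb R^{N-1}$, where $\Pi(t)=(t_{ij}/t_{01})_{(i,j)\ne(0,1)}$. Both sets are $\sigma$-compact, hence measurable.

**Theorem** (Greenleaf–Iosevich–Liu–Palsson [GILP, Theorem 1.5]).

- **(a)** If $\dim_H E>\frac{dk+1}{k+1}$, then $\mathcal L^{N}(T_k(E))>0$.
- **(b)** If $d=k=2$ and $\dim_H E>\frac85$, then $\mathcal L^{3}(T_2(E))>0$.
- **(c)** If $\dim_H E>\frac{dk}{k+1}$, then $\mathcal L^{N-1}(S_k(E))>0$.

The theorem extends to Borel sets, since they contain compact subsets of nearly the same dimension.

### Previous work

Earlier thresholds appear in [GI, EHI, GGIP]. For $d\ge3$ the threshold in (a) has since been lowered. Combining [GILP] with the deep spherical-average estimate of Du and Zhang [DZ] gives $kd^2/(kd+d-1)$. For $k=d-1$, Pham, Shen and Xue [PSX] obtain $d-1$, and their paper gives further references for $k<d$. I know of no improvement of (b), or of (c) when $k=d$.

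The proof in [GILP] has three stages.

1. It counts approximately congruent pairs of simplices, using a covering of $O(d)/O(d-k)$ by small balls. This reduces the problem to the finiteness of $\iint\nu_g^{k+1}\,dz\,dg$, where $\nu_g$ is the distribution of $x-gy$.
2. A $(k+1)$-fold Littlewood–Paley expansion, an analysis of frequency supports and $L^\infty$ bounds reduce this integral to dyadic pieces of Mattila's integral [M1].
3. It quotes the spherical-average estimates of Sjölin [S] and Wolff [W].

Liu [L] simplified the first stage using the coarea formula, and Yu [Y] removed a continuity hypothesis from it. The simplest proof of the whole theorem previously known to me is this scheme with Liu's simplification.

### What is new

The proof is new; the thresholds are those of [GILP]. We do not estimate the distribution of edge lengths. Instead we rotate the simplex at random and estimate the distribution of its edge *vectors* in $\mathbb R^{dk}$. Its Fourier transform is an explicit symmetric expression, and Cauchy–Schwarz shows that it lies in $L^2$ (Proposition 2).

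This removes stages 1 and 2. There is no mollification, covering, stabilizer, coarea formula, Littlewood–Paley expansion or Mattila integral. Nearly degenerate simplices need no estimates, and congruence and similarity are treated together.

Section 2 proves (a) and (c) from scratch. It also proves (b) from Wolff's estimate, which [GILP] quotes. So that no difficulty is left in a citation, Section 3 proves that estimate too.

Averaging over the group is the idea of [GILP]. Separating off a spherical average by Cauchy–Schwarz also occurs in work on packing by rigid motions; see the account in [CPS]. Lemma 1 and the estimates in §2.3 are standard. Section 3 is a compact version of Erdoğan's approach [E1, E2] to Wolff's theorem, and uses the classical overlap argument of Fefferman and Córdoba.

## 2. Proof of the theorem

After a dilation, $E$ lies in the unit ball. Fix $s<\dim_H E$ above the relevant threshold. Frostman's lemma [M2, Theorem 8.8] gives a probability measure $\mu$ on $E$ with

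$$\mu(B(x,r))\lesssim r^s\qquad(x\in\mathbb R^d,\ r>0).\tag{1}$$

Implicit constants may depend on $d$, $k$, the fixed exponents and the constant in (1). We write $\widehat\mu(\xi)=\int e^{-2\pi i x\cdot\xi}\,d\mu(x)$ and $\langle\xi\rangle=1+|\xi|$.

### 2.1. The ball estimate

**Lemma 1.** For every bounded Borel function $h$ and every $R>0$,

$$\int_{|\xi|\le R}|\widehat{h\mu}(\xi)|^2\,d\xi\lesssim R^{d-s}\int|h|^2\,d\mu .$$

*Proof.* The left side is at most $e^\pi$ times

$$\int|\widehat{h\mu}(\xi)|^2e^{-\pi|\xi|^2/R^2}d\xi=R^d\iint e^{-\pi R^2|x-y|^2}h(x)\overline{h(y)}\,d\mu(x)\,d\mu(y).$$

Now use $2|h(x)h(y)|\le|h(x)|^2+|h(y)|^2$ and

$$\int e^{-\pi R^2|x-y|^2}d\mu(y)\le\sum_{n\ge0}e^{-\pi n^2}\mu\big(B(x,\tfrac{n+1}{R})\big)\lesssim R^{-s}.\qquad\square$$

Taking $h=1$ and summing over $R=1,2,4,\dots$ gives the usual energy bound

$$\int|\widehat\mu(\xi)|^2\langle\xi\rangle^{-\beta}\,d\xi<\infty\qquad(\beta>d-s).\tag{2}$$

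### 2.2. The main step

For (a) and (b), let $G=O(d)$ with its Haar probability measure. For (c), let $G=\{a\theta:1\le a\le2,\ \theta\in O(d)\}$ with the probability measure $da\,d\theta$. In both cases write $dg$ for the measure on $G$.

Choose $x_0,\dots,x_k$ according to $\mu$ and $g$ according to $dg$, all independently. Let $\lambda$ be the distribution of

$$\big(g(x_1-x_0),\dots,g(x_k-x_0)\big)\in\mathbb R^{dk}.$$

**Proposition 2.** Suppose that, for some $\gamma>k(d-s)$,

$$\int_G|\widehat\mu(g^T\xi)|^2\,dg\lesssim\langle\xi\rangle^{-\gamma}\qquad(\xi\in\mathbb R^d).\tag{3}$$

Then $\lambda$ has a density in $L^2(\mathbb R^{dk})$.

*Proof.* Put $\xi_0=-(\xi_1+\dots+\xi_k)$. By independence,

$$\widehat\lambda(\xi_1,\dots,\xi_k)=\int_G\prod_{i=0}^k\widehat\mu(g^T\xi_i)\,dg .$$

Exchanging $\xi_0$ with $\xi_j$ leaves this expression unchanged. The exchange is a linear involution of $\mathbb R^{dk}$, so it also preserves Lebesgue measure. By Plancherel's theorem, it therefore suffices to show that $|\widehat\lambda|^2$ is integrable on the region $\Omega$ where $|\xi_0|=\max_i|\xi_i|$.

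On $\Omega$ we have $\langle\xi_0\rangle^{-\gamma}\le\prod_{i=1}^k\langle\xi_i\rangle^{-\gamma/k}$. Thus Cauchy–Schwarz and (3) give

$$|\widehat\lambda|^2\le\int_G|\widehat\mu(g^T\xi_0)|^2dg\cdot\int_G\prod_{i=1}^k|\widehat\mu(g^T\xi_i)|^2dg\lesssim\int_G\prod_{i=1}^k|\widehat\mu(g^T\xi_i)|^2\langle\xi_i\rangle^{-\gamma/k}\,dg .$$

The variables have separated. Integrate in $\xi_1,\dots,\xi_k$ and substitute $\eta_i=g^T\xi_i$, which changes lengths and volumes by bounded factors. We obtain

$$\int_\Omega|\widehat\lambda|^2\lesssim\Big(\int|\widehat\mu(\eta)|^2\langle\eta\rangle^{-\gamma/k}\,d\eta\Big)^k .$$

This is finite by (2). $\square$

### 2.3. Checking the hypothesis

Since $|\widehat\mu|\le1$, we need only check (3) for large $R=|\xi|$. Let $\sigma(r)$ be the mean of $|\widehat\mu|^2$ over the sphere of radius $r$ about the origin.

In case (c), polar coordinates and Lemma 1 bound the left side of (3):

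$$\int_1^2\sigma(aR)\,da\lesssim R^{-d}\int_{|\eta|\le2R}|\widehat\mu(\eta)|^2\,d\eta\lesssim R^{-s}.$$

In cases (a) and (b), the left side of (3) is $\sigma(R)$. Put

$$M(R)=\sup_{|h|\le1}\int_{R\le|\eta|\le R+1}|\widehat{h\mu}(\eta)|^2\,d\eta .$$

Each partial derivative of $\widehat\mu$ equals $-2\pi i\,\widehat{h\mu}$ for a coordinate function $h$, and $|h|\le1$ on $E$. The fundamental theorem of calculus therefore gives

$$\sigma(R)\le\int_R^{R+1}(\sigma+|\sigma'|)\,dr\lesssim R^{1-d}\int_{R\le|\eta|\le R+1}\big(|\widehat\mu|^2+|\nabla\widehat\mu|^2\big)\,d\eta\lesssim R^{1-d}M(R).$$

Lemma 1 gives $M(R)\lesssim R^{d-s}$, so $\sigma(R)\lesssim R^{1-s}$. In the plane we also have Wolff's estimate $\sigma(R)\lesssim R^{-s/2}\log R$, by Lemma 3 below.

Thus (3) holds with the following exponents.

| Case | $\gamma$ | $\gamma>k(d-s)$ is possible when |
|---|---|---|
| (a) | $s-1$ | $s>\frac{dk+1}{k+1}$ |
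| (b) | any number less than $s/2$ | $s>\frac85$ |
| (c) | $s$ | $s>\frac{dk}{k+1}$ |

In each case, Proposition 2 shows that $\lambda$ is absolutely continuous.

### 2.4. From edge vectors to edge lengths

Let $U\subset\mathbb R^{dk}$ be the set of $d\times k$ matrices $V=(v_1,\dots,v_k)$ of rank $k$. It is open, and its complement is null because $k\le d$. Put $v_0=0$ and define

$$\Phi:U\to(0,\infty)^N,\qquad\Phi(V)=(|v_i-v_j|)_{0\le i<j\le k}.$$

The Gram map $V\mapsto V^TV$ is a submersion from $U$ to the symmetric matrices. Indeed, its derivative $H\mapsto V^TH+H^TV$ sends $\frac12V(V^TV)^{-1}A$ to any prescribed symmetric matrix $A$. The squared edge lengths are an invertible linear function of the Gram matrix, so $\Phi$ is a submersion. Hence $\Pi\circ\Phi$ is one too. A submersion is locally a coordinate projection, so its preimages of null sets are null.

In cases (a) and (b), the absolutely continuous probability measure $\lambda$ is carried by $\Phi^{-1}(T_k(E))$. Hence $T_k(E)$ is not null. In case (c), $\lambda$ is carried by $(\Pi\circ\Phi)^{-1}(S_k(E))$. Hence $S_k(E)$ is not null. This proves the theorem. $\blacksquare$

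## 3. Wolff's estimate

This section is used only for (b).

**Lemma 3.** If $d=2$, then $M(R)\lesssim R^{1-s/2}\log R$ for $R\ge16$.

*Proof.* Let $\phi(t)=\sqrt{R^2-t^2}$. On $[-R/2,R/2]$, which contains all the intervals used below,

$$|\phi'|\le1,\qquad 1/R\le-\phi''\le2/R.\tag{4}$$

For an interval $I$, write $\Gamma_c(I)=\{(t,\tau):t\in I,\ |\tau-\phi(t)|\le c\}$. Let $I_0=[0,R/4)$.

Boundedly many rotations of $\Gamma_2(I_0)$ cover the annulus $R\le|\eta|\le R+1$, and our hypotheses on $\mu$ are rotation invariant. So it suffices to bound $\|u\|_2^2$, where $\widehat u=\mathbf 1_{\Gamma_2(I_0)}\widehat{h\mu}$ and $|h|\le1$. Since

$$\|u\|_2^2=\int\overline u\,h\,d\mu\le\|u\|_{L^2(\mu)},$$

it is enough to prove

$$\int|u|^2\,d\mu\lesssim R^{1-s/2}(\log R)\,\|u\|_2^2.\tag{5}$$

**Step 1: Whitney decomposition.** For $I\subset I_0$, define $u_I$ by $\widehat{u_I}=\mathbf 1_{I\times\mathbb R}\,\widehat u$.

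Start with the pair $(I_0,I_0)$. Whenever a pair consists of equal or adjacent intervals of length at least $2\sqrt R$, replace it by the four pairs of their halves. When this process stops, $|u|^2=\sum_{(I,J)}u_I\overline{u_J}$. Each final pair has a common length $\ell\in[\sqrt R,R/4]$ and satisfies

$$\operatorname{diam}(I\cup J)\le4\ell,\qquad\text{and either }\operatorname{dist}(I,J)\ge\ell\ \text{ or }\ \ell<2\sqrt R .$$

There are $O(\log R)$ lengths, and each interval occurs in $O(1)$ pairs. By orthogonality, $\sum_{(I,J)}\|u_I\|_2\|u_J\|_2\lesssim(\log R)\|u\|_2^2$. So (5) will follow from

$$\Big|\int u_I\overline{u_J}\,d\mu\Big|\lesssim R^{1-s/2}\|u_I\|_2\|u_J\|_2.\tag{6}$$

**Step 2: Localization to strips.** Fix a final pair and put $L=R/\ell$, so that $4\le L\le\ell$. Let $m$ be the value of $\phi'$ at the centre of $I$.

Fix a Schwartz function $\psi\ge0$ on $\mathbb R$ with $\int\psi^3=1$ and $\operatorname{supp}\widehat\psi\subset[-\frac14,\frac14]$. For $b\in\mathbb R$, set

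$$\psi_b(x)=\psi\big(L\,(1,m)\cdot x-b\big),\qquad v_b=\psi_bu_I,\qquad w_b=\psi_bu_J .$$

Then

$$\int u_I\overline{u_J}\,d\mu=\int_{\mathbb R}\int v_b\overline{w_b}\,\psi_b\,d\mu\,db.\tag{7}$$

Within the unit disc, a strip of width $1/L$ is covered by $O(L)$ discs of radius $1/L$. By (1) and the rapid decay of $\psi$,

$$\int\psi_b^2\,d\mu\lesssim L^{1-s}\quad\text{uniformly in }b.\tag{8}$$

Let $I^*$ and $J^*$ be the closed $\ell/4$-neighbourhoods of $I$ and $J$. On them $|\phi'-m|\le9/L$, by (4). Multiplication by $\psi_b$ moves frequencies by vectors $(p,mp)$ with $|p|\le L/4\le\ell/4$. Such a move changes $\tau-\phi(t)$ by at most $9/4$.

Hence $\widehat{v_b}$ is supported in $\Gamma_5(I^*)$ and $\widehat{w_b}$ in $\Gamma_5(J^*)$. In particular, the Fourier transform of $v_b\overline{w_b}$ is supported in a ball $B(0,C\ell)$.

**Step 3: Overlap.** We claim that for every $\zeta=(p,q)\in\mathbb R^2$, the set $\Gamma_5(J^*)\cap(\Gamma_5(I^*)-\zeta)$ has area $O(L)$.

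If $\ell<2\sqrt R$, then $\Gamma_5(J^*)$ itself has area $15\ell\le60L$. Otherwise $\operatorname{dist}(I^*,J^*)\ge\ell/2$. A point $(t,\tau)$ of the intersection then satisfies

$$t\in J^*\cap(I^*-p),\qquad|p|\ge\ell/2,\qquad|\phi(t+p)-\phi(t)-q|\le10 .$$

By (4), $|\phi'(t+p)-\phi'(t)|\ge|p|/R\ge1/(2L)$ on the interval $J^*\cap(I^*-p)$. So $t$ is confined to an interval of length at most $40L$, which proves the claim.

Apply Cauchy–Schwarz to $\widehat{v_b\overline{w_b}}(\zeta)=\int\widehat{v_b}(\zeta+\eta)\overline{\widehat{w_b}(\eta)}\,d\eta$, use the claim, and integrate in $\zeta$. This gives

$$\|v_b\overline{w_b}\|_2\lesssim L^{1/2}\|v_b\|_2\|w_b\|_2.\tag{9}$$

**Step 4: Conclusion.** By Parseval's identity, (9), Lemma 1 and (8),

$$\Big|\int v_b\overline{w_b}\,\psi_b\,d\mu\Big|\le\|v_b\overline{w_b}\|_2\,\|\widehat{\psi_b\mu}\|_{L^2(B(0,C\ell))}\lesssim\big(L\cdot\ell^{2-s}L^{1-s}\big)^{1/2}\|v_b\|_2\|w_b\|_2 .$$

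Since $\ell L=R$, the coefficient is $R^{1-s/2}$. Insert this in (7) and apply Cauchy–Schwarz in $b$. We have $\int\|v_b\|_2^2\,db=\|\psi\|_2^2\|u_I\|_2^2$, and likewise for $w_b$, so (6) follows. $\square$

## 4. Remark: relation to the original criterion

This remark is not used above. It explains why the two proofs give the same thresholds.

Let $G=O(d)$, and let $\nu_g$ be the distribution of $x-gy$ under $\mu\times\mu$. Suppose first that $\mu$ has a smooth density $f$. Then $\lambda$ has density $\int D(gV)\,dg$, where $D(V)=\int f(x)\prod_{i=1}^kf(x+v_i)\,dx$. Since $\int f(x+gv)f(y+v)\,dv=\nu_g(x-gy)$, invariance of Haar measure gives

$$\|\lambda\|_2^2=\iint D(gV)D(V)\,dV\,dg=\iiint f(x)f(y)\,\nu_g(x-gy)^k\,dx\,dy\,dg=\iint\nu_g(z)^{k+1}\,dz\,dg .$$

So the $(k+1)$-st moment studied in [GILP] is the square of the $L^2$ norm estimated directly in Proposition 2.

Mollifying a general $\mu$ does not increase $\|\nu_g\|_{k+1}$. Passing to a weak limit, finiteness of $\iint\nu_g^{k+1}$ implies $\lambda\in L^2$. Together with §2.4, this also recovers the positive-measure criterion of [GILP, Theorem 1.3].
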